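\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\noproof}{\hfill\qed}
\newcommand{\defn}{\textbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ExtS}{\mathsf{ExtS}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
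\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The Kaluzhnin--Krasner theorem for arbitrary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Kaluzhnin--Krasner theorem} embeds every group extension with kernel $A$ and quotient $B$ in the wreath product $A\wr B$. A universal version for \emph{split} extensions is known to hold in exactly those semi-abelian categories which are locally algebraically cartesian closed. Non-split extensions have so far been treated one category at a time.

We settle the non-split problem in all of these categories. An extension embeds, compatibly with evaluation, if and only if it splits when pulled back to the kernel of the codiagonal $B+B\to B$. The embedding is then given by a single formula and is unique up to a unique automorphism. All extensions embed if and only if every cogroup is projective, if and only if a Kurosh theorem holds. In that case normal subobjects of projective objects are projective.

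We deduce exact criteria for crossed modules, where the theorem is false in general, and for Lie algebras in $\Q$-linear monoidal categories. We also prove that the variety of all groups is the only non-abelian variety of groups with universal wreath products, and that in characteristic zero even a non-universal embedding theorem forces a variety of algebras to be Nielsen--Schreier.
\end{abstract}

\maketitle

\section{Introduction}

The wreath product of two groups $A$ and $B$ is $A\wr B=\Set(B,A)\rtimes B$, where $B$ acts by $(b\cdot h)(c)=h(cb)$. It comes with a projection to $B$ and with an evaluation homomorphism $\ev\colon\Set(B,A)\to A\colon h\mapsto h(1)$. Kaluzhnin and Krasner~\cite{KK} proved the following.

\begin{theorem}\label{Thm Classical}
For every extension of groups $0\to A\to G\xrightarrow{f}B\to0$ there is an injective homomorphism $\phi\colon G\to A\wr B$ over $B$ such that $\ev(\phi(a))=a$ for all $a\in A$.\noproof
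\end{theorem}

One chooses a map of sets $s\colon B\to G$ with $fs=1_B$ and $s(1)=1$, and puts
\begin{equation}\label{Eq Classical}
\phi(g)=(h_g,f(g)),\qquad h_g(b)=s(b)\cdot g\cdot s(bf(g))^{-1}.
\end{equation}
The condition on $\ev$ is what allows the extension to be recovered from the image of~$\phi$. Analogous theorems are known for Lie algebras over a field~\cite{PRS}, for coalgebra-split extensions of cocommutative Hopf algebras~\cite{Bartholdi}, and for Schreier extensions of monoids~\cite{DeBaecke}.

Deval, García-Martínez and Van der Linden~\cite{DGV} explained where the wreath product comes from. It is the value of a right adjoint to the kernel functor on split extensions, and so it exists in every semi-abelian category which is \emph{locally algebraically cartesian closed} (LACC) in the sense of Gray~\cite{Gray}. This gives a general embedding theorem for split extensions. For a non-split extension they obtain an embedding in a wreath product with a larger kernel. They reach $A\wr B$ itself by separate computations for groups and for Lie algebras, and they propose crossed modules and the internal Lie algebras of~\cite{GG} as the next cases to examine. Culot and Deval~\cite{CD} carried out the computation for precrossed modules, using a suitable section of~$f$, and left the case of crossed modules open.

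The purpose of this article is to solve the non-split problem in general. The difficulty is that an abstract category has no maps of sets from which to choose~$s$. We use instead the kernel $\Sigma B$ of the codiagonal $B+B\to B$, with its canonical morphism $\varepsilon_B\colon\Sigma B\to B$. Our main result, Theorem~\ref{Thm Main}, says that in every (LACC) semi-abelian category
\[
\{\text{embeddings as in Theorem~\ref{Thm Classical}}\}\;\cong\;\{s\colon\Sigma B\to G\mid fs=\varepsilon_B\}.
\]
When such an $s$ exists, the universal property of the wreath product extends to the given extension, with uniqueness up to a unique automorphism. For Hopf algebras this kind of uniqueness is due to Bartholdi~\cite[Theorem~1]{Bartholdi}.

Theorem~\ref{Thm Global} then characterises the categories in which every extension embeds. It shows that three classical results on groups are equivalent in any (LACC) semi-abelian category: the theorem of Kaluzhnin and Krasner, Kan's theorem on cogroups~\cite{Kan}, and a form of the Kurosh subgroup theorem. They imply the Nielsen--Schreier theorem for normal subobjects. For groups, the idea of deriving subgroup theorems from wreath products is developed by Ribes and Steinberg~\cite{RS}.

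Section~\ref{Sec Examples} decides the case of crossed modules, and that of internal Lie algebras over~$\Q$. The last two sections concern the hypothesis (LACC) itself. Section~\ref{Sec Groups} gives a group-theoretic counterpart of the characterisation of Lie algebras in~\cite{GV}, where such a counterpart was asked for. Section~\ref{Sec Weak} takes up the non-universal embeddings suggested in~\cite{DGV}.

\section{Morphisms into a wreath product}

Until Section~\ref{Sec Examples}, $\X$ is a (LACC) semi-abelian category. We use the basic properties of semi-abelian categories freely; see~\cite{JMT,BB}. Projectivity always refers to regular epimorphisms.

\subsection{The context}
Let $\ExtS(B)$ be the category of split extensions over $B$, with a chosen section. Its pushouts are computed in $\X$, and its coproducts are pushouts under~$B$. The condition (LACC) says that for each $B$ the kernel functor $K\colon\ExtS(B)\to\X$ has a right adjoint. In particular $K$ preserves coproducts and pushouts. We write the right adjoint and the counit as
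\[
R(Y)=\bigl(0\to Y^B\to Y\wr B\leftrightarrows B\to0\bigr),\qquad \ev\colon Y^B\to Y.
\]
Consider an extension
\begin{equation}\label{Eq E}
E=\bigl(0\to A\xrightarrow{k}G\xrightarrow{f}B\to0\bigr).
\end{equation}
A morphism $\phi\colon G\to Y\wr B$ over $B$ restricts to a morphism $\phi_A\colon A\to Y^B$. A \defn{Kaluzhnin--Krasner embedding} of $E$ is a morphism $\phi\colon G\to A\wr B$ over $B$ such that $\ev\circ\phi_A=1_A$. The kernel of such a $\phi$ lies in $A$ and is therefore zero, so $\phi$ is a monomorphism.

For any morphism $p\colon H\to B$, put
\[
N(p)=\Ker\bigl(\langle p,1_B\rangle\colon H+B\to B\bigr),
\]
and let $j_p\colon\Ker(p)\to N(p)$ be the restriction of the coproduct inclusion $\iota_1$. Since $H+B$ is the free split extension on $p$, there is a bijection
\begin{equation}\label{Eq Adjunction}
\Hom_{\X/B}(H,Y\wr B)\cong\Hom(N(p),Y)\colon\phi\mapsto\overline\phi,
\end{equation}
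natural in $p$ and $Y$. Here $\overline\phi\circ j_p$ is the restriction of $\phi$ to the kernels, followed by~$\ev$. Thus, as in~\cite[Section~4]{DGV}, embedding $E$ is a matter of finding a morphism $N(f)\to A$. More precisely, Kaluzhnin--Krasner embeddings of $E$ correspond to retractions of~$j_f$.

\subsection{Transversals}\label{Sub Transversals}
Put $\Sigma B=N(1_B)$. The morphisms $\langle1_H,0\rangle$ and $p+1_B$ restrict to
\[
e_p\colon N(p)\to H\qquad\text{and}\qquad q_p\colon N(p)\to\Sigma B.
\]
We write $\varepsilon_B=e_{1_B}\colon\Sigma B\to B$; this is the kind of approximate subtraction studied by Bourn and Z.~Janelidze~\cite{BJ}. By construction,
\begin{equation}\label{Eq e}
e_p\circ j_p=\ker(p),\qquad p\circ e_p=\varepsilon_B\circ q_p.
\end{equation}
The morphism $\varepsilon_B$ is a regular epimorphism. Indeed, the morphism $B+B\to B\times B$ with components $(1,1)$ and $(1,0)$ on the two summands is a regular epimorphism by protomodularity, and $\varepsilon_B$ is its pullback along $(0,1)\colon B\to B\times B$.

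A \defn{transversal} of $E$ is a morphism $s\colon\Sigma B\to G$ with $fs=\varepsilon_B$. Equivalently, it is a splitting of the pullback of $E$ along $\varepsilon_B$. For groups, $\Sigma B$ is free on the elements $\iota_1(b)\iota_2(b)^{-1}$ with $b\neq1$, so a transversal is a map $s$ as in~\eqref{Eq Classical}.

\subsection{Division}
The next construction is modelled on the coaction of a suspension on a mapping cone. Put
\[
M(p)=\Ker\bigl(\langle p,1_B,1_B\rangle\colon H+B+B\to B\bigr).
\]
The inclusions of the summands $(1,3)$, $(1,2)$ and $(2,3)$ restrict, respectively, to
\[
\lambda\colon N(p)\to M(p),\qquad\delta\colon N(p)\to M(p),\qquad\mu\colon\Sigma B\to M(p).
\]
With the third summand as its section, $H+B+B$ is the coproduct of $H+B$ and $B+B$ in $\ExtS(B)$. Hence $\langle\lambda,\mu\rangle\colon N(p)+\Sigma B\to M(p)$ is an isomorphism. For $u\colon N(p)\to Y$ and $t\colon\Sigma B\to Y$ we may therefore define
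\[
u/t=\langle u,t\rangle\circ\langle\lambda,\mu\rangle^{-1}\circ\delta\colon N(p)\to Y.
\]
This operation is natural in $Y$ and in the object $p$ of $\X/B$. It satisfies
\begin{equation}\label{Eq Division}
(u/t)\circ j_p=u\circ j_p,\qquad (t\circ q_p)/t=0.
\end{equation}
The first identity holds because $\delta j_p=\lambda j_p$. For the second, note that $\langle q_p,1\rangle\circ\langle\lambda,\mu\rangle^{-1}$ is the restriction of $\langle p,1_B\rangle+1_B\colon H+B+B\to B+B$, whose composite with $\delta$ is zero.

We want to show that, for an extension, any two morphisms which agree on the kernel differ by a division. The condition (LACC) gives this for split extensions only. We pass to the general case by descent, using a standard fact.

\begin{lemma}\label{Lem Kernel}
On the category of all split epimorphisms of $\X$, with chosen sections and varying codomain, the kernel functor preserves coequalisers of reflexive pairs.
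\end{lemma}
\begin{proof}
This is a category of functors into $\X$, so it is exact and Mal'tsev, with pointwise limits and coequalisers. In such a category the coequaliser of a reflexive pair is the quotient by its image, which is an equivalence relation. It thus suffices that the kernel functor preserves finite limits, which is clear, and regular epimorphisms.

Take a regular epimorphism from $H_0\leftrightarrows B_0$ to $H\leftrightarrows B$, and write $A_0$ and $A$ for the kernels. The image $I\leq A$ of $A_0$ is normal in $H$. The object $H/I$ is a quotient of $H_0/A_0\cong B_0$, so the split monomorphism $B\to H/I$ is also a regular epimorphism. It is then invertible, whence $I=A$.
\end{proof}

\begin{lemma}\label{Lem Pushout}
For every extension~\eqref{Eq E}, the following square is a pushout.
\[
\xymatrix{A\ar[r]^-{j_f}\ar[d]_-{j_f}&N(f)\ar[d]^-{\delta}\\ N(f)\ar[r]_-{\lambda}&M(f)}
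\]
\end{lemma}
\begin{proof}
Let $\theta_f\colon N(f)+_AN(f)\to M(f)$ be the comparison morphism. It is natural in $f$ with respect to all commutative squares, including those which change~$B$.

Suppose first that $f$ has a section. Through this section, $G$, $G+B$ and $G+B+B$ become split extensions over $B$, and the last of these is the pushout of two copies of $G\to G+B$. Applying $K$ shows that $\theta_f$ is an isomorphism.

In general, pull $f$ back along itself and along its kernel pair:
\[
\xymatrix{
G\times_BG\times_BG\ar@<.5ex>[r]\ar@<-.5ex>[r]\ar[d]_-{f_1}&G\times_BG\ar[r]\ar[d]_-{f_0}&G\ar[d]^-f\\
G\times_BG\ar@<.5ex>[r]\ar@<-.5ex>[r]&G\ar[r]_-f&B.}
\]
Here $f_0$ and $f_1$ omit the last coordinate. Both are split epimorphisms, so $\theta_{f_0}$ and $\theta_{f_1}$ are isomorphisms. The rows are coequalisers of compatible reflexive pairs. The squares are pullbacks, so the kernels form the constant diagram on $A$.

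Coproducts commute with coequalisers. By Lemma~\ref{Lem Kernel}, it follows that
\[
N(f_1)\rightrightarrows N(f_0)\to N(f)\qquad\text{and}\qquad M(f_1)\rightrightarrows M(f_0)\to M(f)
\]
are coequalisers. Pushouts commute with coequalisers as well. So $\theta_f$ is the morphism between coequalisers induced by the isomorphisms $\theta_{f_1}$ and $\theta_{f_0}$.
\end{proof}

\begin{proposition}\label{Prop Principal}
Let~\eqref{Eq E} be an extension and $u$, $v\colon N(f)\to Y$. If $uj_f=vj_f$, then $v=u/t$ for a unique $t\colon\Sigma B\to Y$.
\end{proposition}
\begin{proof}
The morphisms $w\colon M(f)\to Y$ with $w\lambda=u$ correspond bijectively to the morphisms $t=w\mu$, and $w\delta=u/t$. By Lemma~\ref{Lem Pushout}, exactly one such $w$ satisfies $w\delta=v$.
\end{proof}

\subsection{Automorphisms of the wreath product}\label{Sub Gamma}
Let $\Gamma(B,Y)$ be the monoid of those endomorphisms of $Y\wr B$ over $B$ whose restriction $\gamma'$ to $Y^B$ satisfies $\ev\circ\gamma'=\ev$. They need not preserve the section. By~\eqref{Eq Adjunction} and the Yoneda lemma, each $t\colon\Sigma B\to Y$ determines an endomorphism $\gamma_t$ of $Y\wr B$ over $B$ such that
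\[
\overline{\gamma_t\circ\phi}=\overline\phi/t\qquad\text{for all $\phi$.}
\]
It lies in $\Gamma(B,Y)$ by~\eqref{Eq Division}.

Now apply Proposition~\ref{Prop Principal} to the extension $R(Y)$ itself. With $u=\overline{1}$ it shows that $t\mapsto\gamma_t$ is a bijection $\Hom(\Sigma B,Y)\to\Gamma(B,Y)$. With $v=\overline1$ it shows that every element of $\Gamma(B,Y)$ has a left inverse. So $\Gamma(B,Y)$ is a group.

The resulting product on $\Hom(\Sigma B,Y)$ satisfies $0/(t\cdot t')=(0/t')/t$, where we take $p=1_B$. By Proposition~\ref{Prop Principal} this equation determines $t\cdot t'$, so the product is natural in $Y$. Recall that a \defn{cogroup} is an object $C$ with a group structure on $\Hom(C,Y)$ that is natural in $Y$. We have shown that $\Sigma B$ is a cogroup.

\section{The case of a single extension}

We can now prove the embedding theorem. In an abelian category $N(f)\cong G$ and $\Sigma B\cong B$, so that it reduces to the usual splitting lemma.

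\begin{theorem}\label{Thm Main}
For an extension $E$ as in~\eqref{Eq E} in a {\rm(LACC)} semi-abelian category, the following are equivalent:
\begin{enumerate}
\item $E$ has a Kaluzhnin--Krasner embedding $G\to A\wr B$;
\item $E$ has a transversal $\Sigma B\to G$;
\item there is an isomorphism $N(f)\cong A+\Sigma B$ which carries $j_f$ to $\iota_1$;
\item every $\alpha\colon A\to Y$ is of the form $\ev\circ\phi_A$ for some $\phi\colon G\to Y\wr B$ over $B$.
\end{enumerate}
The formula
\begin{equation}\label{Eq Formula}
k\circ\overline\phi=e_f/s
\end{equation}
defines a bijection between transversals $s$ and Kaluzhnin--Krasner embeddings $\phi$. In~{\rm(4)}, any two choices of $\phi$ differ by a unique automorphism in $\Gamma(B,Y)$.
\end{theorem}
\begin{proof}
Let $s$ be a transversal. By~\eqref{Eq e} and~\eqref{Eq Division},
\[
f\circ(e_f/s)=(\varepsilon_Bq_f)/\varepsilon_B=0.
\]
Hence $e_f/s=kr$ for a unique $r\colon N(f)\to A$. Moreover $krj_f=e_fj_f=k$, so $r$ is a retraction of $j_f$.

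Conversely, let $r$ be a retraction of $j_f$. Then $kr$ and $e_f$ agree on $A$. By Proposition~\ref{Prop Principal} there is a unique $s\colon\Sigma B\to G$ with $kr=e_f/s$. Composing with $f$, we find
\[
(\varepsilon_Bq_f)/(fs)=0=(\varepsilon_Bq_f)/\varepsilon_B.
\]
The uniqueness in the same proposition gives $fs=\varepsilon_B$. This proves the bijection, and with it the equivalence of (1) and (2).

Given a retraction $r$, the morphism $\alpha r$ corresponds to a $\phi$ as in (4). Taking $\alpha=1_A$ shows that (4) implies (1). Furthermore, by Proposition~\ref{Prop Principal} the map
\begin{equation}\label{Eq Product}
\Hom(A,Y)\times\Hom(\Sigma B,Y)\to\Hom(N(f),Y)\colon(\alpha,t)\mapsto(\alpha r)/t
\end{equation}
is bijective. It is natural in $Y$, and restriction along $j_f$ returns $\alpha$. So (1) implies (3) by the Yoneda lemma. If (3) holds, then $\langle1_A,0\rangle$ is a retraction of $j_f$, which gives~(1). The last assertion is Proposition~\ref{Prop Principal}, read through~\ref{Sub Gamma}.
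\end{proof}

\begin{remark}
For groups, \eqref{Eq Formula} is the classical formula. Put $c=bf(g)$, and use primes to distinguish the two copies of $B$ in $G+B+B$. Then $h_g(b)$ is the value of $\overline\phi$ on $bgc^{-1}\in N(f)$, and
\[
\delta(bgc^{-1})=b'gc'^{-1}=(b'b''^{-1})\cdot(b''gc''^{-1})\cdot(c'c''^{-1})^{-1}.
\]
The outer factors lie in the image of $\mu$ and the middle one in the image of $\lambda$. So $e_f/s$ takes the value $s(b)\cdot g\cdot s(c)^{-1}$.
\end{remark}

\section{When all extensions embed}

A transversal also determines the kernels of morphisms out of a coproduct. The following is a form of the Kurosh subgroup theorem.

\begin{proposition}\label{Prop Kurosh}
Let $0\to A_i\to G_i\to B\to0$, for $1\leq i\leq n$ and $n\geq1$, be extensions which have transversals. Then the inclusions of the $A_i$ extend to an isomorphism
\[
A_1+\dots+A_n+\underbrace{\Sigma B+\dots+\Sigma B}_{n-1}\;\cong\;\Ker(G_1+\dots+G_n\to B).
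\]
\end{proposition}
\begin{proof}
Write $A$ for the kernel on the right. The extension $G_1+\dots+G_n\to B$ has a transversal, since $G_1\to B$ has one. By Theorem~\ref{Thm Main}, $\Hom(A,Y)$ is the set of orbits of $\Gamma(B,Y)$ on
\[
\Hom_{\X/B}(G_1+\dots+G_n,Y\wr B)=\prod_i\Hom_{\X/B}(G_i,Y\wr B).
\]
Choose a retraction $r_i$ for each extension. By~\eqref{Eq Product}, each orbit contains exactly one tuple of the form
\[
\bigl(\alpha_1r_1,\ (\alpha_2r_2)/t_2,\ \dots,\ (\alpha_nr_n)/t_n\bigr)
\]
with $\alpha_i\colon A_i\to Y$ and $t_i\colon\Sigma B\to Y$. The corresponding morphism $A\to Y$ restricts to $\alpha_i$ on $A_i$. This bijection is natural in $Y$, so the Yoneda lemma applies.
\end{proof}

\begin{theorem}\label{Thm Global}
For a {\rm(LACC)} semi-abelian category, the following are equivalent:
\begin{enumerate}
\item every extension has a Kaluzhnin--Krasner embedding;
\item $\Sigma B$ is projective for every object $B$;
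\item every cogroup is projective;
\item for any two extensions $0\to A_i\to G_i\to B\to0$, the kernel of $G_1+G_2\to B$ is a coproduct of $A_1$, $A_2$ and a projective object.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $C$ be a cogroup. The unit of each group $\Hom(C,Y)$ is the zero morphism, by naturality. So the element $\iota_1\cdot\iota_2^{-1}$ of $\Hom(C,C+C)$ is killed by the codiagonal and is sent to $1_C$ by $\langle1_C,0\rangle$. It is therefore a section of $\varepsilon_C$. By Theorem~\ref{Thm Main}, $\varepsilon_C$ factors through every regular epimorphism onto $C$. All of these then split, so $C$ is projective. This proves (3).

Next, (3) implies (2) because $\Sigma B$ is a cogroup by~\ref{Sub Gamma}. If (2) holds, then every extension has a transversal. This gives (1) by Theorem~\ref{Thm Main} and (4) by Proposition~\ref{Prop Kurosh}. Finally, (2) is the case $G_1=G_2=B$ of (4).
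\end{proof}

We call a category which satisfies these conditions a \defn{Kaluzhnin--Krasner category}. By~\ref{Sub Transversals} it has enough projectives. As usual, $B\flat X$ denotes $N(0\colon X\to B)$.

\begin{corollary}\label{Cor NS}
In a Kaluzhnin--Krasner category, every normal subobject of a projective object is projective. If $0\to A\to C\to B\to0$ is an extension in which $C$ is a cogroup, then
\[
A+\Sigma B\cong B\flat C.
\]
\end{corollary}
\begin{proof}
Let $C$ be a cogroup and $p\colon C\to B$ a morphism. Consider the endomorphism of $C+B$ which is $\iota_1\cdot(\iota_2p)^{-1}$ on $C$ and $\iota_2$ on $B$. It is invertible, its inverse being given by $\iota_1\cdot(\iota_2p)$ on $C$. Its composite with $\langle p,1_B\rangle$ is $\langle0,1_B\rangle$. Hence $N(p)\cong B\flat C$, and the formula follows from Theorem~\ref{Thm Main}(3).

The functor $B\flat(-)$ is a composite of two left adjoints, so it takes cogroups to cogroups. Thus $N(p)$ is projective by Theorem~\ref{Thm Global}.

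Now let $A$ be the kernel of a regular epimorphism $f\colon P\to B$ with $P$ projective. Then $\varepsilon_P$ splits, so $N(f)$ is a retract of $N(f\varepsilon_P)$. The latter is projective, because $\Sigma P$ is a cogroup. Since $A$ is a retract of $N(f)$, it is projective too.
\end{proof}

\begin{remark}
For a free group $C$ of rank $d$ and a group $B$ of order $n$, the isomorphism is Schreier's formula $\operatorname{rank}(A)+(n-1)=nd$. The corollary extends at once to subnormal subobjects; we do not know whether it extends to all subobjects.

Its converse is false. An abelian category is a Kaluzhnin--Krasner category exactly when all of its extensions split, which fails for abelian groups.
\end{remark}

\section{Computing transversals}\label{Sec Examples}

Theorem~\ref{Thm Main} does not require a presentation of $N(f)$. We only need to understand morphisms out of $\Sigma B$, and by~\eqref{Eq Adjunction} these are the sections of $Y\wr B\to B$.

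\subsection{The case of internal groups}\label{Sub Internal}
Let $\E$ be a finitely complete cartesian closed category whose internal groups form a semi-abelian category. This category is (LACC), and $Y\wr B$ is the usual semidirect product of the exponential $Y^B$ with~$B$ \cite[Proposition~5.3]{Gray}.

A section $b\mapsto(h_b,b)$ is a homomorphism exactly when $h_{bb'}(c)=h_b(c)h_{b'}(cb)$. The solutions are $h_b(c)=m(c)^{-1}m(cb)$, for a unique $m\colon B\to Y$ in $\E$ with $m(1)=1$. If the section corresponds to $t\colon\Sigma B\to Y$, then $m(b)=t(\iota_1(b)\iota_2(b)^{-1})$. In particular $\varepsilon_B$ corresponds to $m=1_B$.

Any section of $f$ in $\E$ can be translated so as to preserve the unit. Hence \emph{an extension has a Kaluzhnin--Krasner embedding if and only if $f$ has a section in $\E$}. For cocommutative Hopf algebras these are the coalgebra-split extensions of~\cite{Bartholdi}.

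\subsection{The case of crossed modules}
Crossed modules are the internal groups in the category of small categories. For a crossed module $G=(\partial\colon G_1\to G_0)$, write $\pi_1(G)=\Ker(\partial)$. This abelian group is the automorphism group of the unit object in the underlying groupoid.

\begin{theorem}\label{Thm XMod}
An extension of crossed modules $0\to A\to G\to B\to0$ has a Kaluzhnin--Krasner embedding if and only if $\pi_1(G)\to\pi_1(B)$ is a split epimorphism of abelian groups.
\end{theorem}
\begin{proof}
By~\ref{Sub Internal} we must decide when the functor $f$ has a section. A section which preserves the unit object restricts to a section of $\pi_1(G)\to\pi_1(B)$.

Conversely, suppose that this homomorphism splits. The maps $G_0\to B_0$ and $G_1\to B_1$ are surjective. So $f$ is surjective on objects, and every arrow of $B$ can be lifted with a prescribed source. In each connected component of $B$, choose an object $b_0$ and a lift $g_0$. Translation by $g_0$ identifies $\Aut(g_0)\to\Aut(b_0)$ with $\pi_1(G)\to\pi_1(B)$, so it has a homomorphic section $\tau$. For each object $b$ of the component, choose an arrow $\gamma_b\colon b_0\to b$ and a lift $\widetilde\gamma_b$ with source $g_0$. Then
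\[
(\beta\colon b\to b')\longmapsto\widetilde\gamma_{b'}\circ\tau(\gamma_{b'}^{-1}\circ\beta\circ\gamma_b)\circ\widetilde\gamma_b^{-1}
\]
is a functor and a section of $f$.
\end{proof}

\begin{example}
The obstruction is not caused by our condition on $\ev$. Consider the extension of $B=(\Z/2\to0)$ with kernel $A=(0\to\Z/2)$ and middle term $G=(1\colon\Z/2\to\Z/2)$. The groupoid $A$ is discrete and $B$ is connected, so $A^B=A$ and $A\wr B=A\times B$. This crossed module has $\partial=0$. Hence there is no monomorphism $G\to A\wr B$ of any kind.
\end{example}

\subsection{The case of Lie algebras}
Let $\C$ be a cocomplete abelian symmetric monoidal closed category. The forgetful functor from Lie algebras in $\C$ to $\C$ is monadic and preserves reflexive coequalisers, so these Lie algebras form a semi-abelian category. It is (LACC) by~\cite[Theorem~4.7]{GG}.

When $\C$ is $\Q$-linear, the Poincaré--Birkhoff--Witt theorem holds: symmetrisation is a natural isomorphism of coalgebras from $\Sym(B)$ to the enveloping algebra $U(B)$~\cite[1.3.7]{DM}. In particular, $B$ is the primitive part of $U(B)$.

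\begin{theorem}\label{Thm Lie}
If $\C$ is $\Q$-linear, then an extension of Lie algebras in $\C$ has a Kaluzhnin--Krasner embedding if and only if it splits in $\C$. Hence the Lie algebras in $\C$ form a Kaluzhnin--Krasner category if and only if all short exact sequences in $\C$ split.
\end{theorem}
\begin{proof}
The morphism $\iota_1-\iota_2\colon B\to\Sigma B$ of $\C$ is a section of $\varepsilon_B$. So a transversal gives a section of $f$ in $\C$.

Conversely, a section in $\C$ induces a unit-preserving coalgebra section $m$ of $U(f)\colon U(G)\to U(B)$. We write morphisms of $\C$ in element notation. The Lie algebra $B$ acts by derivations on the convolution algebra $[U(B),U(G)]$, through $(b\cdot h)(u)=h(ub)$. The element $m$ is invertible for convolution, and we put $h_b=m^{-1}*(b\cdot m)$. The derivation rule gives
\[
h_{[b,b']}=b\cdot h_{b'}-b'\cdot h_b+[h_b,h_{b'}].
\]
Since $m$ is a coalgebra morphism and $b$ is primitive, $h_b$ takes primitive values. So $b\mapsto(h_b,b)$ is a Lie algebra section of $[U(B),G]\rtimes B\to B$.

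Together with the canonical section, it defines a morphism $B+B\to[U(B),G]\rtimes B$ over $B$. Restricting to kernels and evaluating at $1$, we obtain $s\colon\Sigma B\to G$. Composition with $f$ replaces $m$ by the identity of $U(B)$, and hence $h_b$ by the counit of $U(B)$ multiplied by $b$. Such elements form a copy of $B$ on which $B$ acts trivially. It follows that $fs$ is the restriction of $\langle1_B,0\rangle$, so $s$ is a transversal.

For the last claim, note that every short exact sequence in $\C$ is an extension of abelian Lie algebras.
\end{proof}

For example, over a field of characteristic zero, Lie superalgebras form a Kaluzhnin--Krasner category, and so do Lie algebras in the representations of a finite group. An extension of differential graded Lie algebras over such a field has a Kaluzhnin--Krasner embedding exactly when $f$ is surjective on homology.

\begin{example}
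In general a linear section does not suffice, even over a field. Over an infinite field of characteristic $2$, the variety defined by $[x,y]=-[y,x]$ and the Jacobi identity is (LACC)~\cite{GV}. Let $G$ have basis $x$, $y$, the only non-zero bracket being $[x,x]=y$. Let $B=G/\langle y\rangle$, and write $b$ for the class of $x$. The element $d=\iota_1(b)-\iota_2(b)$ of $\Sigma B$ satisfies $[d,d]=0$, whereas every lift $g$ of $b$ satisfies $[g,g]=y$. So this extension has no transversal.
\end{example}

\section{The case of varieties of groups}\label{Sec Groups}

We now ask which varieties of groups have universal wreath products at all. The variety of nilpotent groups of class at most two was recently excluded in~\cite{DMV}.

\begin{theorem}\label{Thm Groups}
A variety of groups is {\rm(LACC)} if and only if it is abelian or is the variety of all groups. It is a Kaluzhnin--Krasner category if and only if it is abelian of squarefree exponent or is the variety of all groups.
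\end{theorem}
\begin{proof}
Abelian varieties are categories of modules over $\Z$ or $\Z/n$. They are (LACC), and all their extensions split exactly when the exponent is finite and squarefree. It remains to prove that a non-abelian (LACC) variety $\V$ contains all groups. In this proof $Y^B$ means $\Set(B,Y)$.

For $B$, $Y\in\V$, send an element $w$ of $KR(Y)$ to the function $c\mapsto\ev(c\cdot w)$. The image is a $B$-invariant subgroup $\Omega(B,Y)$ of $Y^B$, and $\Omega(B,Y)\rtimes B\in\V$. By universality, it contains the function $c\mapsto\alpha(c\cdot n)$ whenever $N\rtimes B\in\V$, $n\in N$ and $\alpha\colon N\to Y$ is a homomorphism. In particular it contains the constant functions. If $B\leq Y$, it also contains the functions $c\mapsto cyc^{-1}$, because the semidirect product for the conjugation action is isomorphic to $Y\times B$.

\emph{Step 1: some group in $\V$ has a non-central abelian normal subgroup.} By Zorn's lemma, a non-abelian $2$-generated group in $\V$ has a non-abelian quotient $Y$ in which $M=[Y,Y]$ is contained in every non-trivial normal subgroup. If $M$ is abelian, then either $M$ is non-central, or $M$ and a non-central element generate a subgroup as required.

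Otherwise $M=[M,M]$ and $Y$ has trivial centre. Let $B\neq1$ be a cyclic subgroup of $M$. For $c\neq c'$ in $B$, the set
\[
\{h(c)\mid h\in\Omega(B,Y),\ h(c')=1\}
\]
is a normal subgroup of $Y$. It contains all elements $cyc^{-1}(c'yc'^{-1})^{-1}$, so it is non-trivial and contains $M$. The commutator of two functions is trivial wherever one of them is, and $M$ is perfect. By induction, for every finite subset of $B$ and every point $c$ in it, some function in $\Omega(B,Y)$ takes a prescribed value in $M$ at $c$ and is trivial at the other points. So on finite subsets, $\Omega(B,Y)$ realises all functions with values in $M$. Each coordinate of the value of a word in $M^B\rtimes B$ depends on only finitely many values of the functions involved. Hence this group satisfies the laws of $\V$. Its subgroup $B^B\rtimes B$ is as required.

\emph{Step 2: for some prime $p$, the group $H$ of upper unitriangular $3\times3$ matrices over $\F_p$ lies in $\V$.} Take $b$ in an abelian normal subgroup of some $Y\in\V$, and $y\in Y$ with $m=byb^{-1}y^{-1}\neq1$. Let $B=\langle b\rangle$. Then $\Omega(B,Y)$ contains the constant function $m$ and the function
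\[
\ell\colon b^n\mapsto b^nyb^{-n}y^{-1}=m^n.
\]
These generate a copy of $\langle m\rangle\times\langle m\rangle$, and $b\cdot\ell=\ell m$. Choose $p$ such that $\langle m\rangle$ has a quotient of order $p$. Reduction modulo $p$ gives $H=\F_p^2\rtimes\Z/p\in\V$.

\emph{Step 3: $\V$ contains all finite $p$-groups.} Let $B\in\V$ and $M=\Omega(B,\F_p)$. By (LACC), the coproduct $M+M$ in $\V$ carries the action of $B$ which extends the given one on both summands, and $(M+M)\rtimes B\in\V$. Placing functions in the matrix entries $(1,2)$ and $(2,3)$ defines an equivariant homomorphism $M+M\to H^B$. Its image $N$ satisfies $N\rtimes B\in\V$. The elements of $N$ which are concentrated in the entry $(1,3)$ form an invariant subgroup, so the corresponding functions lie in $M$. Taking commutators, we see that $M$ is closed under pointwise products.

Suppose that $B$ is finite and has a faithful $\F_p$-representation $W$ with $W\rtimes B\in\V$. The matrix coefficients of $W$ lie in $M$ and separate the points of $B$. Since $M$ is a unital algebra of functions, $M=\F_p^B$. Then $N=H^B$, so that $\V$ contains
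\[
H^B\rtimes B=(\F_p^2)^B\rtimes B',\qquad\text{where } B'=\F_p^B\rtimes B.
\]
The action of $B'$ on $(\F_p^2)^B$ is faithful, so $B'$ satisfies our hypothesis on $B$. Starting from $B=1$, we find that $\V$ contains all iterated wreath products $\Z/p\wr(\Z/p\wr\cdots)$. By Theorem~\ref{Thm Classical} and induction, every finite $p$-group embeds in one of these.

Free groups are residually finite $p$-groups, so $\V$ contains all groups.
\end{proof}

\section{Giving up universality}\label{Sec Weak}

Let $\K$ be a field of characteristic zero, and $\V$ a variety of $\K$-algebras with multilinear operations of arities at least two. We no longer assume (LACC). We keep only the existence statements of the embedding theorem:
\begin{itemize}
\item[(W1)] every extension admits a morphism to a split extension over the same base which is a split monomorphism on the kernels;
\item[(W2)] given finitely many $S_l$ in $\ExtS(B)$ and morphisms $\alpha_l\colon K(S_l)\to C$, there are an object $S$ of $\ExtS(B)$, a morphism $\ev\colon K(S)\to C$ and morphisms $\phi_l\colon S_l\to S$ in $\ExtS(B)$ with $\ev\circ K(\phi_l)=\alpha_l$.
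\end{itemize}
Neither uniqueness nor functoriality is required. Both conditions hold in any Kaluzhnin--Krasner category, and they are strictly weaker.

\begin{example}
The variety of all algebras with one binary operation is not (LACC)~\cite{GV}, but it satisfies both conditions.

For (W2), take the vector space $C\oplus\bigoplus_lK(S_l)$ with $\ev=\langle1_C,(\alpha_l)_l\rangle$. Keep the multiplication and the action of $B$ on each $K(S_l)$, and let $B$ act by zero on $C$. On all other pairs of summands put $xy=\ev(x)\ev(y)\in C$.

For (W1), choose a linear section $s$ of $f$. Let $D=\{db\mid b\in B\}$ be a copy of the vector space $B$ with zero multiplication. Let $B$ act on $A\times D$ by
\[
b\cdot a=s(b)a,\quad a\cdot b=as(b),\quad b\cdot db'=s(b)s(b')-s(bb')+d(bb'),\quad db\cdot b'=0.
\]
Then $a+s(b)\mapsto a+db+b$ is a morphism $G\to(A\times D)\rtimes B$ as required.
\end{example}

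Nevertheless, the conclusion of Corollary~\ref{Cor NS} survives, and in a stronger form. Recall that $\V$ is \defn{Nielsen--Schreier} when all subalgebras of its free algebras are free; see~\cite{DU}. This property also enters the characterisation of Lie algebras in~\cite{DG}. We write $F(X)$ for the free algebra on a set or vector space $X$.

\begin{lemma}\label{Lem Free}
If $\V$ satisfies {\rm(W2)}, then $B\flat F(X)$ is free for every algebra $B$ and every set $X$.
\end{lemma}
\begin{proof}
Fix $B$ and write $T(X)=B\flat F(X)$. The identities of $\V$ follow from multilinear ones, so $B+F(X)$ is graded by the degrees in the elements of $X$. Its part of positive degree is $T(X)$. Applying (W2) to the split extensions $B+F(X_l)$ shows that the canonical morphism
\begin{equation}\label{Eq Retraction}
T(X_1)+\dots+T(X_m)\to T(X_1\sqcup\dots\sqcup X_m)
\end{equation}
has a retraction $r$. It need not respect the grading.

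For each $n$, choose an $S_n$-invariant complement $Z_n$ to the products of elements of $T$ in the multilinear part of $T(x_1,\dots,x_n)$. Then $Z(X)=\bigoplus_nZ_n\otimes_{S_n}(\K X)^{\otimes n}$ is a subspace of $T(X)$, and $F(Z(X))\to T(X)$ is surjective. By polarisation, it is injective for all $X$ as soon as it is injective on multilinear elements.

Suppose that $\rho\neq0$ is a multilinear element of the kernel, in variables $x_1$, \dots, $x_n$ with $n$ minimal. Write $\rho=\sum_\pi\rho_\pi$, where $\pi$ runs over the partitions of $\{1,\dots,n\}$. Here $\rho_\pi$ is a sum of terms $\omega(z_1,\dots,z_t)$, in which $\omega$ is a multilinear operation and the generators $z_i$ are multilinear in the variables of the respective blocks of $\pi$. The component with one block vanishes, by the choice of $Z_n$. Choose a partition $\pi=\{J_1,\dots,J_m\}$ with $\rho_\pi\neq0$ such that no coarser partition has a non-zero component. Then $m\geq2$.

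Let $C$ be the coproduct of the algebras $T(x_i\mid i\in J_l)$ for $1\leq l\leq m$. We claim that there is a morphism $r_0\colon T(x_1,\dots,x_n)\to C$ which restricts to the inclusion on each of these algebras, and such that for each of the finitely many generators $z$ in $\rho$, the element $r_0(z)$ involves only variables which occur in $z$.

We use a counting argument due to Kuratowski~\cite{Kuratowski}. Take disjoint sets $I_i$ of cardinality $\aleph_i$, put $X_l=\bigsqcup_{i\in J_l}I_i$, and let $r$ be a retraction of~\eqref{Eq Retraction}. For $a\in I_1\times\dots\times I_n$, let $z(a)$ be the result of substituting $a_i$ for $x_i$ in $z$. Let $D_i(a)$ be the finite set of elements of $I_i$ which occur in some $r(z(a))$, where $z$ does not involve $x_i$. This set does not depend on $a_i$. Choose $a_n$, $a_{n-1}$, \dots, $a_1$ in this order. When $a_{i+1}$, \dots, $a_n$ are fixed, the union of the sets $D_i(a)$ over all $a_1$, \dots, $a_{i-1}$ has fewer than $\aleph_i$ elements, and we choose $a_i$ outside it. Now define $r_0$ by substituting $a_i$ for $x_i$, applying $r$, and then sending each $a_i$ back to $x_i$ and all other variables to zero. This proves the claim.

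Each $J_l$ has fewer than $n$ elements. By the minimality of $n$, the multilinear part of $C$ is therefore the same as that of the free algebra on the generators $z$ whose variables lie within a single block. In particular it is a direct sum of components indexed by the refinements of $\pi$.

Consider a term $\omega(z_1,\dots,z_t)$ of some $\rho_{\pi'}$. By the claim, the multilinear part of its image under $r_0$ is $\omega(y_1,\dots,y_t)$, where $y_i$ is the part of $r_0(z_i)$ which is multilinear in the variables of $z_i$. So it has components only at refinements of $\pi'$. By the choice of $\pi$, only $\rho_\pi$ contributes to the component of $r_0(\rho)$ at $\pi$, and its contribution is $\rho_\pi$ itself. But $\rho$ vanishes in $T(x_1,\dots,x_n)$, so $\rho_\pi=0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{Thm Weak}
A variety of algebras over a field of characteristic zero which satisfies {\rm(W1)} and {\rm(W2)} is Nielsen--Schreier.
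\end{theorem}
\begin{proof}
Let $A$ be an ideal of $F(X)$, with quotient $f\colon F(X)\to B$. The morphism given by (W1) factors through $F(X)+B$, so $A$ is a retract of $N(f)$. The automorphism $x\mapsto x-f(x)$ of $F(X)+B$ identifies $N(f)$ with $B\flat F(X)$. By Lemma~\ref{Lem Free}, $A$ is projective.

The remaining steps are standard. First, a positively graded projective algebra $A$ is free on any homogeneous complement $Z$ of the subspace spanned by its products. Indeed, $\pi\colon F(Z)\to A$ is surjective and so has a section $\sigma$. The endomorphism $\sigma\pi$ sends each $z\in Z$ to $z$ plus a sum of products. It therefore preserves the shortest terms of any element, so it is injective, and so is $\pi$.

Next, let $H$ be a graded subalgebra of $F=F(X)$, and put $H_n=H+F_{\geq n}$. Then $H_1=F$, and $H_{n+1}$ is a graded ideal of $H_n$. By induction, each $H_n$ is free on homogeneous generators. Since $H$ and $H_n$ agree in degrees less than $n$, the algebra $H$ is free on homogeneous generators as well.

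Finally, let $S$ be any subalgebra of $F$. The components of highest degree of its elements span a graded subalgebra. Lift a set of homogeneous free generators of this subalgebra to $S$. The lifts generate $S$, by induction on the degree. They do so freely, because the part of highest weight of a relation between them would be a relation between the original generators.
\end{proof}

The varieties of associative, commutative associative, alternative, Jordan and Leibniz algebras are not Nielsen--Schreier. So in characteristic zero none of them has an embedding theorem even in the weak sense of (W1) and (W2). We do not claim the converse of Theorem~\ref{Thm Weak}. In particular, we leave open whether these conditions hold for pre-Lie algebras, which form a Nielsen--Schreier variety by~\cite{DU}.

\end{document}
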